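\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,algoruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textnormal{\texttt{OPT}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Approximating Vector Knapsack by Meet in the Middle:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
In $d$-dimensional Vector Knapsack ($d$-Knapsack) one seeks a most profitable set
of items subject to $d$ capacity constraints. Bringmann, Kulik, and W\k{e}grzycki
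recently showed that, for all $d\ge2$ and $\eps,\rho\in(0,1)$, a
$(1-\eps)$-approximation can be found in time
$(n^{\ell}+n^d)\cdot\big(\frac{d\log n}{\rho\eps}\big)^{O(d)}$, where
$\ell=\lceil\frac{d-1}{2\eps}-\frac12+\rho\rceil$.

We give a short, self-contained proof of this theorem. We split an optimal solution
at a profit threshold rather than at a fixed rank. Then either the low-profit items
can be dropped altogether, or there are so few high-profit items that meet in the
middle has room for a precomputed substitute for the low-profit ones. The
substitutes come from a pigeonhole argument and a single induction. No linear
program is used, either in the algorithm or in its analysis.

A little more work removes the term $n^d$. The resulting bound contains, as a
special case, the near-linear-time $(\frac23-\gamma)$-approximation for 2-Knapsack,
which previously needed a separate algorithm.
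\end{abstract}

\clearpage
\setcounter{page}{1}

\section{Introduction}

An instance of $d$-dimensional Vector Knapsack, or \emph{$d$-Knapsack}, has $n$
items and a capacity vector $W\in\mathbb R_{\ge0}^d$. Item $i$ brings a profit
$p(i)\ge0$ and consumes a weight vector $w(i)\in\mathbb R_{\ge0}^d$. A set of items
is feasible if its total weight is at most $W$ in every coordinate, and we look for
a feasible set of largest total profit. The case $d=1$ is the classical Knapsack
problem. This paper concerns $d\ge2$.

\paragraph{Approximation Schemes}
The classical approximation schemes~\cite{CHW76,FC84,CKPP00} enumerate about
$d/\eps$ of the most profitable items of an optimal solution and complete them by
rounding a linear program. The fastest of them, due to Caprara, Kellerer, Pferschy,
and Pisinger~\cite{CKPP00}, finds a $(1-\eps)$-approximation in time
$O(n^{\lceil d/\eps\rceil-d})$. In 2026, Bringmann, Kulik, and
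W\k{e}grzycki~\cite{BKW26} used meet in the middle to lower the exponent to
$\frac{d-1}{2\eps}+O(d)$. To our knowledge, theirs is the only proof of this bound
so far.

\paragraph{Lower Bounds}
Already for $d=2$, a fully polynomial scheme would imply
$\mathsf P=\mathsf{NP}$~\cite{KS81,MC84}, and a scheme with running time
$f(1/\eps)\,n^{O(1)}$ would imply $\mathsf{FPT}=\mathsf W[1]$~\cite{KS10}.
Building on the reduction of~\cite{KS10}, it is shown in~\cite{BKW26} that
$(1-\eps)$-approximate 2-Knapsack and $k$-SUM with $k=\lceil1/\eps\rceil-1$ have
the same complexity up to a fixed polynomial factor. We do not revisit these
reductions.

\subsection{Our Results}

\paragraph{A Short Proof for \boldmath$d$-Knapsack}
Our main contribution is a simpler proof of the main theorem of~\cite{BKW26}, with
the same dependence on every parameter.

\begin{theorem}[{\cite[Theorem~1.1]{BKW26}}]\label{thm:main}
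Let $d\ge2$ and $\eps,\rho\in(0,1)$. A $(1-\eps)$-approximate solution of
$d$-Knapsack can be computed in time
\[
 \Big(n^{\lceil\frac{d-1}{2\eps}-\frac12+\rho\rceil}+n^d\Big)\cdot
 \Big(\frac{d\log n}{\rho\,\eps}\Big)^{O(d)}.
\]
\end{theorem}

The whole proof is in Section~\ref{sec:algo}. It relies on nothing beyond sorting
and balanced search trees.

\paragraph{Removing the Additive Term}
The simpler algorithm is also easy to speed up. In Section~\ref{sec:faster}, which
is not needed for Theorem~\ref{thm:main}, we prove the following.

\begin{theorem}\label{thm:faster}
Theorem~\ref{thm:main} remains true when the term $n^d$ is deleted.
\end{theorem}

\begin{corollary}\label{cor:linear}
In time $n\cdot(\log(n)/\gamma)^{O(1)}$ one can compute a
$(\frac23-\gamma)$-approximation for 2-Knapsack, for any $\gamma\in(0,\frac23)$,
and a $(\frac13-\gamma)$-approximation for 3-Knapsack, for any
$\gamma\in(0,\frac13)$.
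\end{corollary}

The statement for $d=2$ is \cite[Theorem~1.2]{BKW26}, where it has its own
algorithm and analysis. For $d=3$, the running time of~\cite{CKPP00} is linear only
up to the ratio $\frac14$.

\subsection{Technical Overview}

\paragraph{The Prior Proof}
We keep the plan of~\cite{BKW26}. Split an optimal solution into high-profit items
$H$ and low-profit items $L$. Give up a little of $L$ to create slack in the first
$d-1$ dimensions. Use that slack to replace $L$ by one of about $n^{d-1}$
precomputed \emph{representative solutions}, found by guessing heaviest items and
rounding everything except dimension~$d$. Finally, recover $H$ and the
representative by meet in the middle with orthogonal range searching.

In~\cite{BKW26}, $H$ consists of a fixed number of most profitable items. This
choice has two costs. First, reaching the stated exponent requires two different
profit guarantees for the representative. Both are derived from a basic solution of
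a linear program, carried through the construction, and then averaged as
in~\cite{CKPP00}. Second, $L$ may start anywhere in the profit order, so each of the
$n$ suffixes needs its own representatives. To stay within time about $n^d$, one
guess is saved by a second ordering of the items, a computation for all suffixes of
that ordering, and an implicit representation of sets. The underlying dynamic
program, an approximate convolution with both additive and multiplicative errors,
is the longest part of the proof.

\paragraph{Step 1: Splitting at a Threshold}
Let $\ell$ be the desired exponent and $m=2\ell+1$. Scale the optimal profit to $m$,
so that we can afford to lose slightly more than $d-1$. Let $H$ consist of the
optimal items of profit greater than $1$. There are two cases.
\begin{itemize}
\item If $p(L)\le d-1$, we drop $L$. Since $|H|\le2\ell$, meet in the middle takes
time about $n^\ell$.
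\item If $p(L)>d-1$, then $|H|\le2\ell-(d-1)$. Choosing a representative costs as
much as choosing $d-1$ more items, so the search space again has size about
$n^{2\ell}$.
\end{itemize}
This dichotomy replaces the second profit guarantee and the averaging. Moreover,
there are only $O(\log n)$ thresholds to try for fixed parameters, instead of $n$
suffixes. We can therefore afford to treat each guess of the heaviest items
separately, with explicitly stored sets.

\paragraph{Step 2: Slack by Pigeonhole}
The set $L$ can be packed into fewer than $2m$ bundles of profit at most~$1$.
Deleting the heaviest bundle in each of the first $d-1$ dimensions costs at most
$d-1$ and frees a $\frac1{2m}$ fraction of the weight of $L$ in these dimensions.

\paragraph{Step 3: Padded Weights}
We compute representatives by merging lists along a balanced tree and keeping one
set per cell of a geometric grid. Very small weights would make the grid too large.
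We avoid this by adding to each weight an offset proportional to the number of items
below the current node. These padded weights are still additive, and they vary only
by a factor of $n+1$. The error analysis becomes one purely multiplicative
induction.

\subsection{Further Related Work}

Besides the plan of~\cite{BKW26}, we use several older ideas. Separating items by a
threshold derived from an estimate of the optimum goes back to Ibarra and
Kim~\cite{IK75}, and a threshold also appears in the special-purpose algorithm
of~\cite[Section~5]{BKW26}. Grandoni and Zenklusen~\cite[Section~2]{GZ10} create
slack without linear programming, by greedily discarding one set per budget. Our
Lemma~\ref{lem:slack} is a variant of their argument in which a standard bin packing
bound replaces the greedy rule. Keeping one solution per geometric cell is the usual
way to build approximate Pareto sets~\cite{PY00}, including those that are exact in
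one objective~\cite{HBRTV21}. Merging along a balanced tree is used for Knapsack by
Chan~\cite{Chan18} and for $d$-Knapsack in~\cite{BKW26}. Lemma~\ref{lem:mitm} is the
matching step of~\cite[Section~4.3]{BKW26}, for which we include the textbook range
searching argument~\cite{BCKO08}. Our own contribution is the dichotomy of Step~1
and the short analysis that it and the padding permit.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$ and take logarithms to base $2$. The items are
$I=[n]$, numbered so that $p(1)\ge\cdots\ge p(n)$. After deleting items that do not
fit on their own, we may assume $n\ge2$ and $p(1)>0$, since the problem is trivial
otherwise. Profits and weights extend to sets by summation, and vectors are compared
coordinatewise. We also write $w_0$ for the profit $p$, while
$w=(w_1,\ldots,w_d)$ always means the $d$ weights. For sets of items we put
$\max\emptyset=0$ and $\min\emptyset=n+1$. Fix an optimal solution $\OPT$ and let
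$P=p(\OPT)$. Then $p(1)\le P\le n\,p(1)$.

Throughout the paper,
\[
 \ell\coloneqq\Big\lceil\frac{d-1}{2\eps}-\frac12+\rho\Big\rceil,\qquad
 m\coloneqq2\ell+1,\qquad
 \delta\coloneqq\frac{\rho\eps}{4m},\qquad
 X\coloneqq\frac{d\log n}{\rho\eps}.
\]
We have $\ell\ge1$ and $\eps m\ge d-1+2\rho\eps$. Hence
\begin{equation}\label{eq:param}
 \frac{d-1}{m}+3\delta\le\eps\qquad\text{and}\qquad 2\delta\le\frac1{2m}.
\end{equation}
Also $X\ge2$ and $m=O(d/\eps)$, so each of $d$, $m$, $1/\delta$, and $\log n$ is at
most $X^{O(1)}$. All constants hidden by $O(\cdot)$ are absolute. As
in~\cite{BKW26}, running times refer to the Real RAM.\footnote{For integer inputs on
the Word RAM, round $\delta$ down to a unit fraction. Every number that arises is
then a rational occupying $X^{O(1)}$ words, so the bounds do not change.}

\section{A Simple Algorithm for \boldmath$d$-Knapsack}\label{sec:algo}

This section proves Theorem~\ref{thm:main}. We create slack in
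Section~\ref{sec:slack}, compute representative solutions in Section~\ref{sec:rep},
and describe the matching step in Section~\ref{sec:mitm}.
Section~\ref{sec:combine} puts the three together.

\subsection{Generating Slack}\label{sec:slack}

\begin{lemma}[Slack]\label{lem:slack}
Let $\theta>0$, and let $L\subseteq I$ be a nonempty set with $p(L)\le m\theta$ and
$p(i)\le\theta$ for all $i\in L$. Then some $Q\subseteq L$ satisfies
\[
 p(Q)\ge p(L)-(d-1)\theta\qquad\text{and}\qquad
 w_t(Q)\le\Big(1-\frac1{2m}\Big)w_t(L)\quad\text{for all }t\in[d-1].
\]
\end{lemma}

\begin{proof}
Partition $L$ into as few bundles of profit at most $\theta$ as possible. Any two
bundles together have profit greater than $\theta$. So there are fewer than $2m$
bundles, as otherwise $m$ disjoint pairs would give $p(L)>m\theta$. For each
$t\in[d-1]$, mark a bundle of largest $w_t$. Its weight in dimension $t$ is at least
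$w_t(L)/(2m)$. Let $Q$ be the union of the unmarked bundles.
\end{proof}

\subsection{Representative Solutions}\label{sec:rep}

A \emph{scale} is a vector $u=(u_0,\ldots,u_{d-1})$ of nonnegative reals. It selects
the items
\[
 I_u\coloneqq\{i\in I\mid w_t(i)\le u_t\text{ for all }0\le t<d\}.
\]

\begin{lemma}[Representative Solutions]\label{lem:rep}
Given a scale $u$, in time $n\cdot X^{O(d)}$ we can compute a family $\cR_u$ of
$X^{O(d)}$ subsets of $I_u$ such that for every $Q\subseteq I_u$ some $R\in\cR_u$
satisfies
\[
 w_d(R)\le w_d(Q)\qquad\text{and}\qquad
 |w_t(R)-w_t(Q)|\le\delta\,\big(w_t(Q)+u_t\big)\quad\text{for all }0\le t<d.
\]
\end{lemma}

\begin{proof}
Halve $I$ recursively, down to single items. This gives a binary tree of height
$h=\lceil\log n\rceil$ whose nodes are intervals $J\subseteq I$. Let
$\lambda\coloneqq1+\delta/(2h)$, so that $\lambda^h\le e^{\delta/2}\le1+\delta$. For
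$S\subseteq J\cap I_u$ and $0\le t<d$, define the \emph{padded weight}
\[
 \phi^J_t(S)\coloneqq w_t(S)+a^J_t,\qquad\text{where } a^J_t\coloneqq|J|\,u_t/n.
\]
If $J$ has children $J_1,J_2$, then
$\phi^J_t(S)=\phi^{J_1}_t(S\cap J_1)+\phi^{J_2}_t(S\cap J_2)$. Moreover,
$a^J_t\le\phi^J_t(S)\le(n+1)\,a^J_t$. Hence there is a least integer $j_t\ge0$ with
\[
 \lambda^{j_t}a^J_t\le\phi^J_t(S)\le\lambda^{j_t+1}a^J_t,
\]
and $j_t\le\log_\lambda(n+1)\le X^{O(1)}$. Call $(j_0,\ldots,j_{d-1})$ the
\emph{type} of $S$ at $J$. There are $X^{O(d)}$ types, and two sets of the same type
have the same padded weights up to a factor of $\lambda$.

Let $J$ be a node of height $g$. A family $\cF$ of subsets of $J\cap I_u$ is
\emph{good for $(J,u)$} if for every $Q\subseteq J\cap I_u$ some $R\in\cF$ satisfies
\begin{equation}\label{eq:good}
 w_d(R)\le w_d(Q)\qquad\text{and}\qquad
 \lambda^{-g}\phi^J_t(Q)\le\phi^J_t(R)\le\lambda^{g}\phi^J_t(Q)
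 \quad\text{for all }0\le t<d.
\end{equation}
We compute good families bottom-up. At a leaf $J$, take all (at most two) subsets of
$J\cap I_u$. At an inner node $J$, \emph{merge} the good families $\cF_1,\cF_2$ of
its children: form all unions $R_1\cup R_2$ with $R_1\in\cF_1$ and $R_2\in\cF_2$,
and for each type keep one union of least $w_d$. To see that the result is good,
take $Q\subseteq J\cap I_u$, and let $R_1,R_2$ be the sets that~\eqref{eq:good}
provides for $Q\cap J_1$ and $Q\cap J_2$. By additivity, $R_1\cup R_2$
satisfies~\eqref{eq:good} with $g-1$ in place of $g$. So the set kept for its type
satisfies~\eqref{eq:good}.

Let $\cR_u$ be the family at the root. There $\phi^I_t(S)=w_t(S)+u_t$, and
$1-\delta\le\lambda^{-h}\le\lambda^h\le1+\delta$, so~\eqref{eq:good} gives the
claimed inequalities. A merge at $J$ handles $X^{O(d)}$ unions, each in time
$|J|\cdot X^{O(1)}$, and the sizes of all nodes sum to $O(n\log n)$. This gives the
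running time.
\end{proof}

\subsection{Meet in the Middle}\label{sec:mitm}

A pair $(A,B)$ of sets of items is \emph{compatible} if $\max A<\min B$ and
$w(A)+w(B)\le W$. In this case $A\cup B$ is feasible and has profit $p(A)+p(B)$.

\begin{lemma}[Matching]\label{lem:mitm}
Let $\cA,\cB$ be two lists of sets of items, each containing $\emptyset$, of total
length $N$. Suppose that the profit, the weight vector, and the smallest and largest
item of each set are given. Then a compatible pair $(A,B)\in\cA\times\cB$ maximizing
$p(A)+p(B)$ can be found in time $N\cdot(2\log N)^{O(d)}$.
\end{lemma}

\begin{proof}
The pair $(A,B)$ is compatible exactly if $x_A\le y_B$, where $x_A=(w(A),\max A)$
and $y_B=(W-w(B),\min B-1)$. Replace each coordinate by its rank, giving equal
values equal ranks, so that all these points lie in $[N]^{d+1}$. Call
$\{a2^j+1,\ldots,(a+1)2^j\}$ a dyadic interval, for integers $a,j\ge0$ with
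$2^j\le N$, and call a product of $d+1$ dyadic intervals a box. Each $x_A$ lies in
at most $(1+\log N)^{d+1}$ boxes. In a search tree, store for every box that
contains some $x_A$ a most profitable such $A$. By binary expansion, each region
$\{x\in[N]^{d+1}\mid x\le y_B\}$ is a union of at most $(1+\log N)^{d+1}$ boxes.
Looking these up gives the best partner of $B$, if there is one.
\end{proof}

\subsection{The Algorithm}\label{sec:combine}

Algorithm~\ref{alg:main} tries the following thresholds and scales:
\[
 \Theta\coloneqq\Big\{(1+\delta)^j\,\frac{p(1)}m\;\Big|\;
   j=0,1,\ldots,\lceil\log_{1+\delta}n\rceil\Big\},\qquad
 U\coloneqq\Theta\times\prod_{t=1}^{d-1}\{w_t(i)\mid i\in I\}.
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{A $(1-\eps)$-approximation for $d$-Knapsack}\label{alg:main}
$\cR\gets\bigcup_{u\in U}\cR_u$, computed by Lemma~\ref{lem:rep}\;
$\cA\gets\{A\subseteq I \mid |A|\le\ell\}$\;
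$\cB\gets\cA\cup\{B\cup R\mid R\in\cR,\ B\subseteq I,\
   |B|\le\max\{\ell-d+1,0\},\ \max B<\min R\}$\;
\Return the union of a most profitable compatible pair in $\cA\times\cB$, found by
Lemma~\ref{lem:mitm}\;
\end{algorithm}

\begin{lemma}\label{lem:approx}
Algorithm~\ref{alg:main} returns a feasible set of profit at least $(1-\eps)P$.
\end{lemma}

\begin{proof}
It suffices to exhibit one compatible pair in $\cA\times\cB$ of this profit. Since
$p(1)\le P\le n\,p(1)$, some $\theta\in\Theta$ satisfies
$P\le m\theta\le(1+\delta)P$. Then $\theta\le P$, and by~\eqref{eq:param},
\begin{equation}\label{eq:loss}
 (d-1)\theta+2\delta P\le\Big(\frac{d-1}m+3\delta\Big)P\le\eps P.
\end{equation}
Let $H\coloneqq\{i\in\OPT\mid p(i)>\theta\}$ and $L\coloneqq\OPT\setminus H$. Let
$A\in\cA$ consist of the first $\min\{\ell,|H|\}$ items of $H$, and let
$B\coloneqq H\setminus A$.

\medskip\noindent\textbf{Case 1: $p(L)\le(d-1)\theta$.}
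As $p(H)\le m\theta$ and every item of $H$ has profit greater than $\theta$, we have
$|H|\le m-1=2\ell$. Thus $B\in\cA\subseteq\cB$. The pair $(A,B)$ is compatible, and
its profit is $P-p(L)\ge(1-\eps)P$ by~\eqref{eq:loss}.

\medskip\noindent\textbf{Case 2: $p(L)>(d-1)\theta$.}
Now $|H|\,\theta\le P-p(L)<(m-d+1)\theta$. Hence $|H|\le2\ell-d+1$ and
$|B|\le\max\{\ell-d+1,0\}$. Define $u\in U$ by $u_0\coloneqq\theta$ and
$u_t\coloneqq\max_{i\in L}w_t(i)$ for $t\in[d-1]$. Then $L\subseteq I_u$, and
$u_t\le w_t(L)$ for $t\in[d-1]$. Take $Q\subseteq L$ from Lemma~\ref{lem:slack}, and
let $R\in\cR_u$ be its representative from Lemma~\ref{lem:rep}. For $t\in[d-1]$,
\begin{equation}\label{eq:weight}
 w_t(R)\le w_t(Q)+\delta\big(w_t(Q)+u_t\big)
 \le\Big(1-\frac1{2m}+2\delta\Big)w_t(L)\le w_t(L),
\end{equation}
where the last step uses~\eqref{eq:param}. Also $w_d(R)\le w_d(Q)\le w_d(L)$, so
$w(H)+w(R)\le w(\OPT)\le W$. The items of $R\subseteq I_u$ have profit at most
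$\theta$, so they come after all items of $H$. Therefore $B\cup R\in\cB$, and
$(A,B\cup R)$ is compatible. Its profit is
\begin{equation}\label{eq:profit}
 p(H)+p(R)\ge p(H)+p(Q)-\delta\big(p(Q)+\theta\big)
 \ge P-(d-1)\theta-2\delta P\ge(1-\eps)P,
\end{equation}
by $p(Q)\le P$, $\theta\le P$, and~\eqref{eq:loss}.
\end{proof}

\begin{lemma}\label{lem:time}
Line~1 of Algorithm~\ref{alg:main} takes time $n^d\cdot X^{O(d)}$. The other lines
take time $n^{\max\{\ell,d-1\}}\cdot X^{O(d)}$.
\end{lemma}

\begin{proof}
There are at most $n^{d-1}X^{O(1)}$ scales in $U$. So Line~1 takes time
$n^dX^{O(d)}$ and yields $n^{d-1}X^{O(d)}$ sets. Within this time we record the
profit, the weight vector, and the smallest and largest item of each $R\in\cR$.

For any $k\ge0$ there are at most $2n^k$ sets of at most $k$ items. Thus Lines~2
and~3 inspect at most
\[
 N\coloneqq4n^\ell+2n^{\max\{\ell-d+1,0\}}\cdot n^{d-1}X^{O(d)}
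 \le n^{\max\{\ell,d-1\}}X^{O(d)}
\]
sets. We store $B\cup R$ as $B$ together with a pointer to $R$, and do not remove
duplicates. The data required by Lemma~\ref{lem:mitm} then take time $O(d\ell)$ per
set. Since $\log N\le X^{O(1)}$, Line~4 takes time $N\cdot X^{O(d)}$, including the
time to write out the answer.
\end{proof}

Lemmas~\ref{lem:approx} and~\ref{lem:time} together prove Theorem~\ref{thm:main}.

\section{Removing the Additive Term}\label{sec:faster}

We now prove Theorem~\ref{thm:faster}. The only step of Algorithm~\ref{alg:main}
that needs time $n^d$ is Line~1, and it repeats work: a small node of the tree
cannot tell most scales apart.

\begin{lemma}[Shared Representatives]\label{lem:shared}
Families $\cR_u$ as in Lemma~\ref{lem:rep} can be computed for all $u\in U$ in total
time $n^{d-1}X^{O(d)}$. Each set is stored implicitly, with its profit, weight
vector, and smallest and largest item, and it can be written out in time $O(n)$.
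\end{lemma}

\begin{proof}
We treat each of the $X^{O(1)}$ thresholds $\theta\in\Theta$ separately, and consider
only scales with $u_0=\theta$. Call $u$ \emph{native} to a node $J$ if
$u_t\in\{0\}\cup\{w_t(i)\mid i\in J\}$ for all $t\in[d-1]$. For any $u$, let $u^J$
be the coordinatewise largest scale that is native to $J$ and at most $u$. It can be
found by binary search. We have $J\cap I_{u^J}=J\cap I_u$. Replacing $u^J$ by $u$
adds the same nonnegative number to $\phi^J_t(Q)$ and $\phi^J_t(R)$, which
preserves~\eqref{eq:good}. So a family that is good for $(J,u^J)$ is also good for
$(J,u)$.

We therefore compute, bottom-up, a good family for $(J,u)$ only when $u$ is native
to $J$. At an inner node we merge the families stored for $(J_1,u^{J_1})$ and
$(J_2,u^{J_2})$. As in \cite[Section~4.1]{BKW26}, a union is stored by pointers to
its two parts, and its data are computed from theirs. A merge then takes time
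$X^{O(d)}$. A node $J$ has at most $(2|J|)^{d-1}$ native scales, and the nodes at any
one depth satisfy $\sum_J|J|^{d-1}\le n^{d-1}$. This gives the running time. Finally,
every $u\in U$ with $u_0=\theta$ is native to the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faster}]
If $\ell\ge d-1$, use Lemma~\ref{lem:shared} in Line~1 of
Algorithm~\ref{alg:main}. By Lemma~\ref{lem:time}, the total time is then
$n^\ell X^{O(d)}$.

If $\ell\le d-2$, we follow the two cases of Lemma~\ref{lem:approx} and return the
best feasible set found. Case~1 is covered by applying Lemma~\ref{lem:mitm} to
$\cA\times\cA$. In Case~2 we have $|H|\le2\ell-d+1\le\ell-1$, so we can enumerate
$H$ directly. For each $\theta\in\Theta$ and each feasible set $H$ of at most
$\ell-1$ items, apply Lemma~\ref{lem:rep} to the scale
\[
 u\coloneqq\big(\theta,\;W_1-w_1(H),\;\ldots,\;W_{d-1}-w_{d-1}(H)\big),
\]
and test $H\cup R$ for every $R\in\cR_u$. The total time is $n^\ell X^{O(d)}$.

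For the correct $\theta$ and $H$ we have $w_t(L)\le u_t$ for $t\in[d-1]$, and so
$L\subseteq I_u$. Choose $Q$ and $R$ as in Case~2. The computation
in~\eqref{eq:weight}, with $u_t$ in place of $w_t(L)$, gives $w_t(R)\le u_t$ for
$t\in[d-1]$. As before, $w_d(R)\le w_d(L)$, and $R$ is disjoint from $H$. Thus
$H\cup R$ is feasible, and~\eqref{eq:profit} bounds its profit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
For $d\in\{2,3\}$, apply Theorem~\ref{thm:faster} with $\eps=\frac{d-1}3+\gamma<1$
and $\rho=\gamma$. Then
$\frac{d-1}{2\eps}=\frac32-\frac{3\gamma}{2\eps}\le\frac32-\gamma$, and hence
$\ell=1$.
\end{proof}

\paragraph{AI Declaration}
The proofs and the text of this paper were produced by an AI model (Claude).

\end{document}
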